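# Euler characteristics of real fibres by Euclid's algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parusiński and Szafraniec proved that the Euler characteristic of the fibres of a regular map of real algebraic sets is a sum of signs of polynomials. We give a short proof that uses no quadratic forms and no genericity argument. It rests on one identity. If $p$ is a real polynomial in one variable of degree at least 2, then the sum of the signs of $p$ over the components of $\{p\ne0\}$ is the winding number of $(p+1/p)'$. Euclid's algorithm writes this winding number as a sum of signs.

## 1. Introduction

A real algebraic set is the zero set of finitely many polynomials in some $\mathbb R^n$. A map is *regular* if its components are quotients of polynomials with denominators that do not vanish on its domain. We write $\chi$ for the ordinary Euler characteristic, and set $\operatorname{sgn}0=0$.

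**Theorem** (Parusiński–Szafraniec [PS1]). *Let $W\subset\mathbb R^m$ be a real algebraic set.*

**(A)** *Let $X\subset W\times\mathbb R^n$ be a real algebraic set, with fibres $X_w\subset\mathbb R^n$. There are polynomials $g_1,\dots,g_s$ such that*
$$\chi(X_w)=\operatorname{sgn}g_1(w)+\dots+\operatorname{sgn}g_s(w)\qquad\text{for every }w\in W.$$

**(B)** *The following classes of functions on $W$ coincide:*

1. *the functions $w\mapsto\chi(f^{-1}(w))$, where $f:Y\to W$ is a regular map of real algebraic sets;*
2. *the same functions with $f$ proper;*
3. *the finite sums of signs of polynomials;*
4. *the algebraically constructible functions of [MP1], that is, the integer combinations of functions in class 2.*

**(C)** *If $W$ is irreducible and $\varphi$ is such a function, there are an integer $\mu$ and a polynomial $g$, not identically zero on $W$, such that $\varphi\equiv\mu+\operatorname{sgn}g\pmod 4$ wherever $g\neq0$.*

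The substance is (A). Parts (B) and (C) are quick consequences.

### Previous proofs

The original proof [PS1] uses the Khimshiashvili formula, the Eisenbud–Levine theorem, Grauert–Hironaka division with parameters, and a parametrized Łojasiewicz inequality. Coste and Kurdyka [CK], to whom (C) is due, use Morse theory. A second proof by Parusiński and Szafraniec [PS2] uses a modern version of the Hermite–Sylvester theorem. As the survey [MP2, §3] notes, all three proofs construct quadratic forms.

The simplest proof I know of is in Coste's lecture notes [C], which I describe from memory. It integrates with respect to the Euler characteristic one variable at a time. The one-variable integral is reduced to sums of signs over real roots. These sums are signatures of Hermite forms, which are diagonalized over the function field of an irreducible base. This gives the result generically, and induction on the dimension of the base completes the proof.

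### What is new

I keep the idea of integrating one variable at a time. The new ingredient is the identity of Lemma 3, which I have not seen elsewhere. It expresses the one-variable integral as a single winding number, with no correction terms for multiple roots or for the ends of the line.

The one-variable step then needs only division with remainder. There is no quadratic form to construct or diagonalize, and no signature theorem to prove. All parameter values are treated together, so function fields, irreducible components and induction on the dimension of the base also disappear. Non-compact fibres need no compactification.

The other ingredients are known. Computing a winding number by Euclid's algorithm goes back to Sturm and Cauchy; I use the viewpoint of Khovanskii and Burda [KB]. Lemma 1, and its use to divide by 2, adapt an idea from [PS1, §6]. All of this is proved below.

## 2. Two textbook facts

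Call $h:\mathbb R\to\mathbb Z$ a *step function* if there is a finite set $Z$ such that $h$ has a constant value $h(I)$ on each component $I$ of $\mathbb R\setminus Z$. Put
$$Eh=\sum_{z\in Z}h(z)-\sum_I h(I),\qquad \Delta h=\frac{h(+\infty)-h(-\infty)}2 .$$
Adding a point to $Z$ does not change $Eh$. So $E$, the Euler integral on the line, is well defined and linear. On functions of several variables, $E$ and $\Delta$ act on the last variable.

We import only the following two facts of semialgebraic topology.

**(T1)** *If $K\subset\mathbb R^n$ is compact and semialgebraic, then $\chi(K)=E^n\mathbf 1_K$.*

This is the formula $\chi(K)=\sum_C(-1)^{\dim C}$ for a cylindrical decomposition of $K$ into cells $C$ [vdD, Chapters 3, 4 and 8]. Indeed, a cell $C$ lies over a cell $C'\subset\mathbb R^{n-1}$, with fibres that are all points or all open intervals. Thus $E\mathbf 1_C=(-1)^{\dim C-\dim C'}\mathbf 1_{C'}$, and $E^n\mathbf 1_C=(-1)^{\dim C}$.

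**(T2)** *A closed semialgebraic set $Y\subset\mathbb R^n$ deformation retracts onto $Y\cap\{|x|^2\le\rho\}$ for all large $\rho$.*

Indeed, by Hardt's theorem [BCR, §9.3], the function $|x|^2$ on $Y$ is a trivial fibration over $[\rho,\infty)$ for large $\rho$.

We apply both facts to one fibre at a time, so no uniformity in $w$ is needed.

## 3. Eliminating one variable

Let $S_m$ be the set of finite sums of signs of polynomials on $\mathbb R^m$. It is a ring, since $-\operatorname{sgn}a=\operatorname{sgn}(-a)$ and $\operatorname{sgn}a\cdot\operatorname{sgn}b=\operatorname{sgn}(ab)$. We show that both $\Delta$ and $E$ map $S_{m+1}$ into $S_m$.

**Gluing.** Let $c$ be a polynomial. If a function equals $\varphi\in S_m$ where $c\ne0$, and equals $\psi\in S_m$ where $c=0$, then it lies in $S_m$. It is $\psi+(\varphi-\psi)\operatorname{sgn}(c^2)$.

Below, $w\in\mathbb R^m$ and $t\in\mathbb R$. Degrees are taken in $t$, with $\deg0=-\infty$. For $g\in\mathbb R[w,t]$ we write $g_w=g(w,\cdot)$.

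**Lemma 1.** $\Delta(S_{m+1})\subset S_m$.

*Proof.* We show that $\Delta\operatorname{sgn}g\in S_m$ by induction on $\deg g$. The case $g=0$ is trivial. Write $g=c(w)t^d+g_1$ with $\deg g_1<d$. Where $c=0$, the function $\Delta\operatorname{sgn}g$ equals $\Delta\operatorname{sgn}g_1$. Where $c\ne0$, it equals $\operatorname{sgn}c$ if $d$ is odd, and $0$ if $d$ is even. Now glue. ∎

The *winding number* of a rational function $r\in\mathbb R(t)$ is
$$D(r)=\frac1\pi\int_{-\infty}^{\infty}\frac{r'}{1+r^2}\,dt=\frac1\pi\sum_{(\alpha,\beta)}\bigl(\arctan r(\beta-)-\arctan r(\alpha+)\bigr).\tag{1}$$
The sum runs over the intervals complementary to any finite set containing the real poles of $r$. We need two rules:
$$D(r)=D(-1/r)\qquad\text{if }r\neq0,\tag{2}$$
$$D(q+r)=\Delta\operatorname{sgn}q+D(r)\qquad\text{if }q\in\mathbb R[t]\text{ and }r(\pm\infty)=0.\tag{3}$$

Rule (2) holds because the two integrands are equal. For (3), note that $q+r$ and $r$ have the same real poles and the same one-sided limits there. So the poles contribute equally to the two sums (1). The ends $\pm\infty$ contribute $0$ to $D(r)$. To $D(q+r)$ they contribute $\frac1\pi[\arctan q]_{-\infty}^{+\infty}$, which equals $\Delta\operatorname{sgn}q$ (both are $0$ if $q$ is constant).

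**Lemma 2.** *For $a,b\in\mathbb R[w,t]$, put $D_{a,b}(w)=D(a_w/b_w)$, or $D_{a,b}(w)=0$ if $b_w$ is the zero polynomial. Then $D_{a,b}\in S_m$.*

*Proof.* We use induction on $\deg b$, for all $a$ at once. The case $b=0$ is trivial. Write $b=c(w)t^d+b_1$ with $\deg b_1<d$. Where $c=0$ we have $D_{a,b}=D_{a,b_1}$.

Divide $a$ by $b$, and clear denominators with an even power of $c$:
$$c^{2k}a=qb-e,\qquad q,e\in\mathbb R[w,t],\quad\deg e<d.$$
Where $c\ne0$, we have $c^{2k}>0$ and
$$\frac ab=\frac q{c^{2k}}-\frac e{c^{2k}b},$$
and the last fraction vanishes at $t=\pm\infty$. So (3) and (2) give
$$D_{a,b}=\Delta\operatorname{sgn}q+D_{c^{2k}b,\,e}\qquad\text{where }c\neq0 .$$
(If $e_w=0$, the last term is $0$ by convention and (2) is not needed.) The functions $D_{a,b_1}$ and $D_{c^{2k}b,\,e}$ lie in $S_m$ by induction, and $\Delta\operatorname{sgn}q$ does by Lemma 1. Now glue. ∎

**Lemma 3 (the key identity).** *If $p\in\mathbb R[t]$ has degree at least $2$, then*
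$$E\operatorname{sgn}p=-D\bigl((p+1/p)'\bigr).$$

The idea is that on an interval where $p>0$, the function $p+1/p$ blows up at both ends, whether these are roots of $p$ or $\pm\infty$. The tangent to its graph therefore makes exactly one net half-turn.

*Proof.* Put $r=(p+1/p)'=p'-p'/p^2$. Its real poles are roots of $p$. Let $I=(\alpha,\beta)$ be a component of $\{p\ne0\}$ on which $p>0$. We claim that $r(\beta-)=+\infty$.

- If $\beta$ is a root of multiplicity $k$, then $p\sim\lambda(\beta-t)^k$ as $t\uparrow\beta$, with $\lambda>0$. Hence $-p'/p^2\sim(k/\lambda)(\beta-t)^{-k-1}\to+\infty$, while $p'$ stays bounded.
- If $\beta=+\infty$, then $p'\to+\infty$ because $\deg p\ge2$, while $p'/p^2\to0$.

Applying the claim to $p(-t)$ gives $r(\alpha+)=-\infty$. So $I$ contributes $+1$ to $D(r)$ in (1). Replacing $p$ by $-p$ replaces $r$ by $-r$, so a component on which $p<0$ contributes $-1$. Since $\operatorname{sgn}p$ vanishes at the roots,
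$$D(r)=\sum_I\operatorname{sgn}p|_I=-E\operatorname{sgn}p.\qquad∎$$

**Corollary 4.** $E(S_{m+1})\subset S_m$.

*Proof.* Given $g\in\mathbb R[w,t]$, put $p=(1+t^2)g$. Then $\operatorname{sgn}p=\operatorname{sgn}g$, and each $p_w$ is either zero or of degree at least $2$. We have
$$E\operatorname{sgn}g=-D_{(p^2-1)\,\partial p/\partial t,\ p^2}\qquad\text{on all of }\mathbb R^m.$$
Indeed, both sides vanish where $p_w=0$, and elsewhere this is Lemma 3. The right side lies in $S_m$ by Lemma 2. ∎

## 4. Proof of the theorem

**(A)** Taking a sum of squares of equations, write $X=\{F(w,x)=0\}\subset\mathbb R^m\times\mathbb R^n$. Introduce a real variable $\rho$, put $u=\rho-|x|^2$, and define
$$\Phi(w,\rho,x)=\bigl(1-\operatorname{sgn}(F^2)\bigr)\bigl(2+\operatorname{sgn}u-\operatorname{sgn}(u^2)\bigr)\in S_{m+1+n}.$$
For fixed $(w,\rho)$, this is twice the indicator function of the compact set $X_w\cap\{|x|^2\le\rho\}$. By (T1),
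$$(E^n\Phi)(w,\rho)=2\chi\bigl(X_w\cap\{|x|^2\le\rho\}\bigr).$$
For fixed $w$, this is $0$ when $\rho<0$. By (T2), it is $2\chi(X_w)$ when $\rho$ is large. Therefore
$$\chi(X_w)=(\Delta E^n\Phi)(w).$$
By Corollary 4 and Lemma 1, $\Delta E^n\Phi\in S_m$. ∎

**(B)** Class 2 is contained in class 1. The graph of a regular map $f:Y\to W$ is an algebraic set, as one sees by clearing denominators. Its fibre over $w$ is $f^{-1}(w)$. So class 1 is contained in class 3 by (A).

Now let $\varphi=\sum_{i=1}^s\operatorname{sgn}g_i$. The set $Y_i=\{(w,t)\in W\times\mathbb R:t^2=g_i(w)\}$ is proper over $W$, and its fibre over $w$ has $1+\operatorname{sgn}g_i(w)$ points. Let $T\subset\mathbb R^2$ be the union of two tangent circles, a compact algebraic set with $\chi(T)=-1$. Let $Y$ be the disjoint union of $Y_1,\dots,Y_s$ and $s$ copies of $W\times T$, realized as an algebraic set by placing the pieces in distinct parallel hyperplanes. The projection $Y\to W$ is proper and regular, and its fibre over $w$ has Euler characteristic $\varphi(w)$. So class 3 is contained in class 2.

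Thus classes 1, 2 and 3 coincide. Class 3 is an additive group, so it also equals class 4. ∎

**(C)** Write $\varphi=\sum_{i=1}^s\operatorname{sgn}g_i$, omitting any $g_i$ that vanishes identically on $W$. Since $W$ is irreducible, $g=g_1\cdots g_s$ does not vanish identically on $W$. At a point where $g\ne0$ and exactly $k$ of the $g_i$ are negative,
$$\varphi=s-2k\equiv s-1+(-1)^k=s-1+\operatorname{sgn}g\pmod4 .$$
Take $\mu=s-1$. ∎

## 5. An example

This example shows how the identity handles a multiple root. For $p=t^2-w$, Euclid's algorithm gives
$$(p+1/p)'=2t-\frac1{r_1},\qquad r_1=\frac{t^3-2wt}{2}+\frac{w^2}{2t}.$$
By (2) and (3), the winding number is $1+1-\operatorname{sgn}(w^2)$.

Directly, the signs of $p$ on the components of $\{p\ne0\}$ are $(+)$ for $w<0$, then $(+,+)$ for $w=0$, and $(+,-,+)$ for $w>0$. Their sums are $1$, $2$ and $1$, in agreement with the formula at every $w$.
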